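\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cf}{cf}

\newcommand{\op}{\mathrm{op}}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lann}{\mathbf{l}}
\newcommand{\rann}{\mathbf{r}}

\begin{document}

\title[Faith's conjecture and locally finite algebras]{On Faith's conjecture for locally finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Faith conjectured that a left or right perfect ring which is self-injective on one side is quasi-Frobenius. We prove this whenever the residue division rings are locally finite dimensional over their centers. In particular, the conjecture holds for every locally finite algebra over any field. No restriction is placed on cardinalities or on the number of generators of the radical, and the proof is in ZFC. We also prove the conjecture for local algebras whose residue division algebra is central and algebraic. The main step shows that a counterexample gives a dual bimodule on which an infinite family of full orthogonal idempotents cannot act.
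\end{abstract}

\maketitle

\section{introduction}\label{sec-intro}

A ring is \emph{quasi-Frobenius} if it is Artinian and self-injective on both sides. These are the Gorenstein rings of dimension zero. Gillespie showed in~\cite{gillespie} that the basic features of homological algebra over Gorenstein rings persist over Ding-Chen rings, that is, over two-sided coherent rings of finite self-FP-injective dimension on both sides. It is natural to ask how far the finiteness and two-sidedness assumptions in such definitions are really needed. In dimension zero this is a classical problem.

\medskip
\noindent\textbf{Faith's conjecture.} \emph{A left or right perfect, right self-injective ring is quasi-Frobenius.}
\medskip

Osofsky proved this for rings which are self-injective on both sides~\cite{osofsky}. The one-sided statement is open even for local rings whose radical $J$ satisfies $J^3=0$. Ara, Nicholson and Yousif~\cite{ara-nicholson-yousif} related that case to the existence of certain bimodules over division rings. See~\cite{faith-huynh, nicholson-yousif} for the history of the problem.

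The closest earlier results are those which put a hypothesis only on $R/J$. Lawrence proved that countable self-injective rings are quasi-Frobenius~\cite{lawrence}. Koike proved the conjecture for semiprimary rings with $R/J$ countable or with $|R/J|<|R|$~\cite{koike}. Iovanov proved it for semiprimary rings whose simple modules are countably generated over a central subring, and for semiprimary $k$-algebras with $\dim_k R/J<|k|$~\cite{iovanov}. These are all hypotheses on size. Our main result replaces them with a structural hypothesis.

By the \emph{residue division rings} of a perfect ring $R$ we mean the division rings in the Wedderburn decomposition of $R/J$. An algebra over a field is \emph{locally finite} if each finite subset generates a finite dimensional subalgebra.

\begin{theorem}\label{them-1}
Let $R$ be a left or right perfect, right self-injective ring. If each residue division ring of $R$ is locally finite over its center, then $R$ is quasi-Frobenius. In particular, Faith's conjecture holds for all locally finite algebras over all fields.
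\end{theorem}

Division rings of this kind can have any infinite cardinality, with dimension over the center equal to that cardinality. An example is the tensor product of the quaternion algebras $(s_i,t_i)$ over the field $\mathbb{Q}(s_i,t_i : i\in I)$. For uncountable $I$ the counting arguments behind the results above do not apply to it.

The same method handles some division rings which are not locally finite.

\begin{theorem}\label{them-2}
Let $R$ be a left or right perfect, right self-injective algebra over a field $k$. Let $L$ be an infinite algebraic extension of $k$. Assume that each residue division ring of $R$ has center $k$ and contains a $k$-subalgebra isomorphic to $L$. Then $R$ is quasi-Frobenius in each of the following cases.
\begin{enumerate}
\item The residue division rings are algebraic over $k$.
\item The radical $J$ is countably generated as a right ideal.
\end{enumerate}
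Consequently, Faith's conjecture holds for every local $k$-algebra whose residue division ring is algebraic over $k$ with center $k$.
\end{theorem}

The last statement is not contained in Theorem~\ref{them-1}, given the recently announced negative answer to the Kurosh problem for division rings~\cite{openai}. We do not settle Faith's conjecture in general. Our proof needs many idempotents in a tensor product of two division rings, and for arbitrary division rings these need not exist.

We now describe the method. A counterexample has an infinite right length $\kappa$. It gives a bimodule $V$ over division rings, of right dimension $\kappa$, all of whose iterated right duals have right dimension at most $\kappa$. The Erd\H{o}s--Kaplansky theorem shows that the dual of $V$ has larger dimension on the \emph{left}. The difficulty is to learn something about its dimension on the right. We separate two cases, according to the number of countable sets needed to cover all countable subsets of $\kappa$. If $\kappa$ is uncountable and this number is $\kappa$, a diagonal argument based on a theorem of Shelah produces too many functionals. Otherwise we can form certain infinite sums of functionals. Orthogonal idempotents then recover the terms from the sum, and this contradicts the finiteness of a rank function. This second argument is in the spirit of Chase's lemma on maps from products to direct sums~\cite{chase}. The duality and cardinality arguments in Section~\ref{sec-bimodules} follow the lines of~\cite{osofsky, koike, iovanov}.

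After the preliminaries in Section~\ref{sec-prelim}, we pass from rings to bimodules in Section~\ref{sec-bimodules}. The two cases are treated in Sections~\ref{sec-diagonal} and~\ref{sec-idempotents}. The theorems are proved in Section~\ref{sec-applications}.

\section{preliminaries}\label{sec-prelim}

All rings have an identity. We write $J$ for the Jacobson radical of $R$, and $\lann(-)$ and $\rann(-)$ for left and right annihilators in $R$. The center of a ring $D$ is $Z(D)$.

\subsection{Self-injective and perfect rings}
We use the following standard facts; see~\cite{nicholson-yousif}. If $R$ is right self-injective, then $J$ is the right singular ideal, so $J\cdot\soc(R_R)=0$. A right Artinian, right self-injective ring is quasi-Frobenius. Over a left perfect ring every nonzero right module has a nonzero socle, and symmetrically for right perfect rings. A ring is \emph{semiprimary} if $R/J$ is semisimple and $J$ is nilpotent.

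An idempotent $\delta$ of a ring $A$ is \emph{full} if $A\delta A=A$.

\subsection{Bimodules over division rings}\label{subsec-bimodules}
Let $E$ and $D$ be division rings and let $V$ be an $(E,D)$-bimodule. Unless we say otherwise, subspaces, bases and linear independence refer to the \emph{right} vector space structure, and $\dim V$ is the right dimension. The \emph{dual} of $V$ is the $(D,E)$-bimodule
\[
V^*=\Hom_D(V_D,D_D), \qquad (dfe)(v)=d\,f(ev).
\]
Thus $\dim V^*$ is a dimension over $E$. We call $V$ \emph{simple} or \emph{Noetherian} if it is so as a bimodule.

The Erd\H{o}s--Kaplansky theorem~\cite[Chapter~IX, Section~5]{jacobson} says that for an infinite cardinal $\theta$ the $D$-vector space $D^{\theta}$ has dimension $|D|^{\theta}$. So if $\dim V=\theta$ is infinite, then the left dimension of $V^*$ is at least $2^{\theta}$.

\begin{lemma}\label{lemma-noetherian}
Let $V$ be an $(E,D)$-bimodule with $\dim V^*<|E|$. Then $V$ is Noetherian.
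\end{lemma}

\begin{proof}
Suppose $W_1\subsetneq W_2\subsetneq\cdots$ is a chain of sub-bimodules with union $W$. Then $W^*=\varprojlim W_n^*$, and the transition maps are surjective maps of right $E$-spaces with nonzero kernels. They split, so $W^*$ is an infinite product of nonzero right $E$-spaces. Hence $\dim W^*\geq |E|$. But $W^*$ is a quotient of $V^*$.
\end{proof}

If $X$ is a $(D',E)$-bimodule of finite dimension, then adjunction gives an isomorphism of bimodules
\begin{equation}\label{eq-dual-tensor}
V^*\otimes_E X^*\cong \Hom_E(X,V^*)\cong (X\otimes_E V)^*.
\end{equation}
It sends $f\otimes y$ to the functional $x\otimes v\mapsto f(y(x)v)$.

A family $(h_\alpha)$ in $V^*$ is \emph{point-finite} if for each $v\in V$ we have $h_\alpha(v)=0$ for all but finitely many $\alpha$. It is enough to check this on a basis of $V$. A point-finite family has a sum in $V^*$, defined pointwise. The maps $h\mapsto dhe$ preserve point-finite families and their sums.

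\subsection{Countable subsets of a cardinal}\label{subsec-sets}
Let $\kappa$ be an uncountable cardinal and let $[\kappa]^{\omega}$ be the set of its countable subsets. We write $\cf[\kappa]^{\omega}$ for the least size of a family in $[\kappa]^{\omega}$ which is cofinal under inclusion. Clearly $\cf[\kappa]^{\omega}\geq\kappa$.

A family is a \emph{club} if it is cofinal and closed under unions of countable increasing chains. It is \emph{stationary} if it meets every club. We need one result from set theory. It is a theorem of ZFC.

\begin{theorem}[Shelah~\cite{shelah}]\label{them-shelah}
For every uncountable cardinal $\kappa$ there is a stationary subset of $[\kappa]^{\omega}$ of cardinality $\cf[\kappa]^{\omega}$.
\end{theorem}

This will be used when $\cf[\kappa]^{\omega}=\kappa$. In the remaining cases we have the following.

\begin{lemma}\label{lemma-escape}
Assume that $\kappa=\aleph_0$, or that $\kappa$ is uncountable and $\cf[\kappa]^{\omega}>\kappa$. Let $c_n(u)$ be finite subsets of $\kappa$, where $n<\omega$ and $u$ ranges over a set of size at most $\kappa$. Then there is a sequence $(\alpha_n)$ in $\kappa$ such that, for each $u$, we have $\alpha_n\notin c_n(u)$ for all but finitely many $n$.
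\end{lemma}

\begin{proof}
If $\kappa=\aleph_0$, list the indices as $u_0,u_1,\dots$ and choose $\alpha_n$ outside the finite set $c_n(u_0)\cup\dots\cup c_n(u_n)$.

Otherwise fix a bijection $\pi$ from the set of finite sequences in $\kappa$ onto $\kappa$. Let $a(u)$ be the set of all entries of those sequences $s$ with $\pi(s)\in\bigcup_n c_n(u)$. The sets $a(u)$ are countable and there are at most $\kappa$ of them. So some countable set $\{\xi_0,\xi_1,\dots\}$ is contained in none of them. Put $\alpha_n=\pi(\xi_0,\dots,\xi_n)$. If $\alpha_n\in c_n(u)$ for infinitely many $n$, then every $\xi_i$ lies in $a(u)$, a contradiction.
\end{proof}

\section{Self-injective rings and duals of bimodules}\label{sec-bimodules}

In this section we extract a sequence of bimodules from any counterexample to Faith's conjecture. No assumption on the residue division rings is needed. First we reduce to semiprimary rings.

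\begin{lemma}\label{lemma-semiprimary}
A left or right perfect, right self-injective ring $R$ is semiprimary.
\end{lemma}

\begin{proof}
Consider the ideals $S_n=\rann(J^n)$ and their union $I$. By injectivity,
\[
R/\lann(I)\cong\Hom_R(I,R)=\varprojlim\Hom_R(S_n,R)\cong\varprojlim R/\lann(S_n).
\]
So $R/\lann(I)$ is a complete metrizable ring in which the ideals $N_n=\lann(S_n)/\lann(I)$ form a basis of neighborhoods of zero.

As $R/J$ is semisimple and idempotents lift, there is an idempotent $e$ with $\lann(S_n)+J=ReR+J$ for all large $n$. For such $n$ write $e=a+j$ with $a\in\lann(S_n)$ and $j\in J$. Then $eae=e-eje$ is a unit of $eRe$, so $e\in\lann(S_n)$. Hence $e\in\lann(I)$. Thus for a fixed large $n$ the ideal $N_n$ lies in the image of $J$, and so it is T-nilpotent on one side.

Say that each sequence $(x_i)$ in $N_n$ satisfies $x_1\cdots x_m=0$ for some $m$; the other side is handled in the same way. For each $m$ this equation defines a closed subset of the complete metrizable space $\prod_{i<\omega}N_n$. By Baire's theorem one of these sets has an interior point. So for some $m$ and $t$, the $m$-fold product vanishes on a product of $m$ cosets of $N_t$. Multiadditivity gives $N_t^m=0$. Since $J^t\subseteq\lann(S_t)$, we get $J^{s}I=0$ for $s=tm$. That is, $S_s=S_{s+1}$.

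If $Jx\subseteq S_s$, then $x\in S_{s+1}$. If $xJ\subseteq S_s$, then $J^sx\subseteq\lann(J)=\soc(R_R)$, and again $x\in S_{s+1}$. So both socles of $R/S_s$ vanish. As $R$ is perfect on one side, $S_s=R$, and $J^s=0$.
\end{proof}

\begin{proposition}\label{prop-bimodules}
Let $R$ be a left or right perfect, right self-injective ring which is not quasi-Frobenius. Then there are residue division rings $D$ and $E$ of $R$, an infinite cardinal $\kappa$, and an $(E,D)$-bimodule $V_0$, such that the iterated duals $V_{i+1}=V_i^*$ satisfy the following.
\begin{enumerate}
\item $|D|>\kappa$ and $|E|>\kappa$.
\item Each $V_i$ is simple and $\dim V_i\leq\kappa$.
\item $\dim V_0=\kappa$, and $\dim V_n=\kappa$ for some $n>0$.
\end{enumerate}
If $R$ is a $k$-algebra, then $k$ acts centrally on each $V_i$. If $J$ is countably generated as a right ideal, then $\kappa=\aleph_0$.
\end{proposition}

\begin{proof}
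By Lemma~\ref{lemma-semiprimary}, $R$ is semiprimary. Let $\kappa$ be the sum of the lengths of the semisimple right modules $J^m/J^{m+1}$. It is infinite, since $R$ is not right Artinian. If $J$ is countably generated as a right ideal, then so are its powers, and $\kappa=\aleph_0$. Every semisimple subquotient of $R_R$ has length at most $\kappa$.

Passing to the basic ring changes neither the hypotheses nor $\kappa$. So assume $R/J=D_1\times\dots\times D_q$, and let $e_1,\dots,e_q$ be corresponding orthogonal idempotents with sum $1$.

\emph{Step 1: the duality.} Each $e_iR$ is the injective hull of a simple module, and these simple modules are pairwise non-isomorphic. So $R_R$ is an injective cogenerator, and for each $j$ it has exactly one minimal right ideal $T_j$ isomorphic to $D_j$. This $T_j$ is an ideal. As a left module it is isomorphic to $\Hom_R(D_j,R)$. This module is simple, because by injectivity every map $D_j\to R$ factors through any given nonzero one. Hence $T_j$ is a $(D_{j'},D_j)$-bimodule of dimension one on both sides, for some $j'$.

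For an $R$-bimodule $X$ put $X^{\sharp}=\Hom_R(X_R,R_R)$. By a \emph{factor} we mean a bimodule $I'/I$ where $I\subsetneq I'$ are ideals. We have
\begin{equation}\label{eq-annihilators}
0\neq (I'/I)^{\sharp}\cong\lann(I)/\lann(I'),
\end{equation}
so $\sharp$ takes factors to factors. If $X$ is a $(D_i,D_j)$-bimodule, then $X^{\sharp}=\Hom_{D_j}(X,T_j)$. This is just $X^*$, with its left action transported along an isomorphism $D_{j'}\cong D_j$. In particular, if such an $X$ is a factor, then $\dim X\leq\kappa$ and $\dim X^*\leq\kappa$.

\emph{Step 2: the division rings are large.} Call $i$ \emph{large} if $|D_i|>\kappa$. Each $J^m/J^{m+1}$ is the direct sum of the $(D_i,D_j)$-bimodules $X=e_i(J^m/J^{m+1})e_j$. One of these has dimension $\kappa$. For it we have $|X^*|\geq 2^{\kappa}$ and $\dim X^*\leq\kappa$, so its index $i$ is large.

Now let $X$ be any nonzero one of these bimodules. If $i$ is large, then $|X|>\kappa$, so $j$ is large. If $j$ is large, then $|X^*|>\kappa$, so $i$ is large. Thus $e_iRe_j=0$ whenever exactly one of $i,j$ is large, and the sum of the $e_i$ with $i$ large is a central idempotent. We replace $R$ by the corresponding direct factor. This does not change $\kappa$, and now every index is large.

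\emph{Step 3: periodicity.} By Lemma~\ref{lemma-noetherian}, each $e_i(J^m/J^{m+1})e_j$ is Noetherian. So $R$ has the ascending chain condition on ideals. By~\eqref{eq-annihilators} it also has the descending chain condition on ideals. Therefore $R$ has finite length as a bimodule.

Applying $\lann$ to a composition series of ideals gives a strict chain of the same length, hence another composition series. By the Jordan--H\"older theorem, $\sharp$ maps the finite set of isomorphism classes of composition factors onto itself. So it permutes this set.

Each composition factor is a simple $(D_i,D_j)$-bimodule for some $i,j$, and one of them has dimension $\kappa$. Call it $V_0$. By Step~1, applying $\sharp$ to $V_0$ a total of $i$ times gives $V_i$, up to isomorphisms of the two coefficient rings. Statements (2) and (3) follow.
\end{proof}

It may happen that $V_1$ is finite dimensional. The next result gets around this by tensoring.

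\begin{proposition}\label{prop-U}
In the situation of Proposition~\ref{prop-bimodules}, let $r\geq1$ be least with $\dim V_r$ infinite. Put
\[
U=V_{r-1}\otimes\dots\otimes V_1\otimes V_0, \qquad P=U^*.
\]
So $U$ is a $(D',D)$-bimodule, where $D'$ is $D$ or $E$. Then the following hold.
\begin{enumerate}
\item $\dim U=\kappa$ and $\dim P\leq\kappa$. Both $U$ and $P$ are Noetherian.
\item There is a point-finite family $(h_\alpha)_{\alpha<\kappa}$ in $P$ such that each $h_\alpha$ generates a sub-bimodule of infinite dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
The bimodules $V_1,\dots,V_{r-1}$ have finite nonzero dimension, so $\dim U=\kappa$. Repeated use of~\eqref{eq-dual-tensor} gives
\[
P\cong V_1\otimes\dots\otimes V_r, \qquad P^*\cong V_{r+1}\otimes\dots\otimes V_2.
\]
Both have dimension at most $\kappa$. Now (1) follows from Lemma~\ref{lemma-noetherian}.

For (2), let $(f_\alpha)_{\alpha<\kappa}$ be the coordinate functionals for a basis of $V_0$. If $r=1$, then $P=V_1$ is simple of infinite dimension, and we take $h_\alpha=f_\alpha$.

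Suppose $r\geq2$. Write $U=X\otimes_EV_0$, so that $P=V_1\otimes_EX^*$, where $X^*\cong V_2\otimes\dots\otimes V_r$ has infinite dimension. As $P$ is Noetherian, it has a largest finite dimensional sub-bimodule $P_0$. Let $t=\dim P_0$ and choose linearly independent $y_0,\dots,y_t\in X^*$. For each $\alpha$ the elements $f_\alpha\otimes y_j$ are linearly independent, so one of them lies outside $P_0$. Call it $h_\alpha$. The family is point-finite because $(f_\alpha\otimes y_j)(x\otimes v)=f_\alpha(y_j(x)v)$.
\end{proof}

\section{A diagonal argument}\label{sec-diagonal}

Here we prove an Erd\H{o}s--Kaplansky inequality for the right dimension of a dual. It will dispose of the cardinals not covered by Lemma~\ref{lemma-escape}.

Call an $(E,D)$-bimodule $V$ \emph{algebraic} if each $x\in E$, viewed as an operator on $V$, satisfies a nonzero polynomial over $Z(D)$. In that case the inverse of a nonzero $x$ acts as a polynomial in $x$ over $Z(D)$. So for every subspace $W\subseteq V$, the subring $\{x\in E : xW\subseteq W\}$ is a division ring.

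\begin{theorem}\label{them-diagonal}
Let $V$ be an algebraic $(E,D)$-bimodule of uncountable dimension $\kappa$. If $\cf[\kappa]^{\omega}=\kappa$, then $\dim V^*>\kappa$.
\end{theorem}

\begin{proof}
Suppose that $V^*$ has a basis $(b_j)_{j\in\Omega}$ with $|\Omega|\leq\kappa$. Fix a basis $(v_\alpha)_{\alpha<\kappa}$ of $V$. For $c\subseteq\kappa$ let $V(c)$ be the span of $\{v_\alpha:\alpha\in c\}$, and let $E(c)$ be the division ring $\{x\in E: xV(c)\subseteq V(c)\}$.

By Theorem~\ref{them-shelah} there is a stationary set $\class{S}\subseteq[\kappa]^{\omega}$ of size $\kappa$. It has the following property.
\begin{itemize}
\item[$(*)$] For each countable $a\subseteq\kappa$ and each finite $T\subseteq E$, there is $c\in\class{S}$ with $a\subseteq c$ and $T\subseteq E(c)$.
\end{itemize}
Indeed, the countable sets $c$ satisfying these two conditions form a club.

By a \emph{test} we mean a tuple $t=(F,c_0,\dots,c_m)$, where $F\subseteq\Omega$ is finite and $c_0\subseteq\dots\subseteq c_m$ are in $\class{S}$. For such a test put $c(t)=c_m$ and
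\[
E_t=\bigcap_{i\leq m}E(c_i),\qquad M_t=\bigoplus_{j\in F}b_jE_t,\qquad K_t=\{g\in M_t: g(V(c(t)))=0\}.
\]
Since $E_t$ preserves $V(c(t))$, the set $K_t$ is a right $E_t$-subspace of $M_t$.

There are $\kappa$ tests; list them as $(t_\xi)_{\xi<\kappa}$. As $\kappa$ is uncountable, we can recursively choose distinct ordinals $p(t_\xi)<\kappa$ with
\[
p(t_\xi)\notin\bigcup_{\zeta\leq\xi}c(t_\zeta).
\]
Call a test $t$ \emph{rigid} if every $g\in K_t$ vanishes at $v_{p(t)}$.

We construct $f\in V^*$ which lies in $M_t$ for no rigid test $t$. Put $f(v_\alpha)=0$ whenever $\alpha$ is not of the form $p(t)$ with $t$ rigid. The other values are defined by recursion on $\xi$. Let $t=t_\xi$ be rigid. Then $f$ is already defined on $V(c(t))$, because $p(t_\zeta)\notin c(t)$ for $\zeta\geq\xi$. By rigidity, all elements of $M_t$ which agree with $f$ on $V(c(t))$ take the same value at $v_{p(t)}$. Choose $f(v_{p(t)})\in\{0,1\}$ different from this value, or arbitrarily if there are no such elements. Then $f\notin M_t$.

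Now write $f=\sum_{j\in F}b_jx_j$. By $(*)$ there are tests $t$ with first entry $F$ and with all $x_j\in E_t$. Choose one for which $\dim_{E_t}K_t$ is least. Since $f\in M_t$, this test is not rigid. So some $g=\sum_{j\in F}b_jy_j\in K_t$ has $g(v_{p(t)})\neq0$.

By $(*)$ there is $c\in\class{S}$ containing $c(t)\cup\{p(t)\}$ such that all $x_j$ and $y_j$ lie in $E(c)$. Let $t'$ be the test obtained by appending $c$ to $t$. Then all $x_j$ lie in $E_{t'}$. Moreover $K_{t'}\subseteq K_t\cap M_{t'}$, and $g$ shows that this inclusion is strict. Vectors in $E_{t'}^F$ which are independent over $E_{t'}$ remain independent over $E_t$. Hence
\[
\dim_{E_{t'}}K_{t'}<\dim_{E_{t'}}(K_t\cap M_{t'})\leq\dim_{E_t}K_t.
\]
This contradicts the choice of $t$.
\end{proof}

\section{Orthogonal idempotents acting on duals}\label{sec-idempotents}

The goal of this section is Theorem~\ref{them-idempotents}, our main tool. It holds for arbitrary division rings.

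\subsection{A rank function}
Let $\kappa$ be an infinite cardinal, and let $P$ be a $(D,D')$-bimodule with $\dim P\leq\kappa<|D|$. Fix a basis $(b_j)_{j\in\Omega}$ of $P$ and a division subring $C\subseteq D'$ with $|C|\leq\kappa$. For $g=\sum b_jx_j\in P$ define
\[
\rho(g)=\text{the dimension of the left $C$-space }\textstyle\sum_jCx_j\subseteq D'.
\]
This is a nonnegative integer, and $\rho(g+g')\leq\rho(g)+\rho(g')$. If $d\in D$ is such that all coordinates of all $db_j$ lie in $C$, then the coordinates of $dgd'$ are left $C$-linear combinations of the $x_jd'$. So for such $d$ we have
\begin{equation}\label{eq-rank}
\rho(dgd')\leq\rho(g)\qquad\text{for all } g\in P,\ d'\in D'.
\end{equation}

\begin{lemma}\label{lemma-unbounded}
If $h\in P$ generates a sub-bimodule of infinite dimension, then $\rho$ is unbounded on $Dh$.
\end{lemma}

\begin{proof}
Put $G=Dh$. For a finite set $F\subseteq\Omega$ let $G_F$ be the group of elements of $G$ whose coordinates vanish outside $F$.

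We claim that $|G/G_F|>\kappa$. Since $G$ spans an infinite dimensional space, it contains linearly independent elements $g_1,\dots,g_t$ with $t=|F|+1$. If $|G/G_F|\leq\kappa$, then the additive map $D\to(G/G_F)^t$ given by $d\mapsto(dg_i)_i$ has a nonzero element $d$ in its kernel. But then $dg_1,\dots,dg_t$ are linearly independent vectors in a space of dimension $|F|$. This proves the claim.

There are at most $\kappa$ finite subsets of $\Omega$. So for each $F$ there is a finite $F'\supseteq F$ with $|G_{F'}/G_F|>\kappa$. It follows that for some $j\in F'\setminus F$, the $j$th coordinate takes more than $\kappa$ values on $G_{F'}$.

Given $m$, we therefore find finite sets $\emptyset=F_0\subseteq F_1\subseteq\dots\subseteq F_m$ and indices $j_i\in F_i\setminus F_{i-1}$ such that the $j_i$th coordinate takes more than $\kappa$ values on $G_{F_i}$. Now choose $g_i\in G_{F_i}$ in the order $i=m,m-1,\dots,1$. We require the $j_i$th coordinate of $g_i+\dots+g_m$ to lie outside the left $C$-span of its coordinates at $j_{i+1},\dots,j_m$. This is possible, as that span does not depend on $g_i$ and has at most $\kappa$ elements. The elements chosen later vanish at $j_i,\dots,j_m$. Hence $\rho(g_1+\dots+g_m)\geq m$.
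\end{proof}

\subsection{Infinite sums of functionals}
For a $(D,D')$-bimodule $P$, let $A(P)$ be the image of $D\otimes_{\mathbb{Z}}D'^{\op}$ in $\End_{\mathbb{Z}}(P)$. Its elements are the finite sums of operators $g\mapsto dgd'$.

\begin{theorem}\label{them-idempotents}
Assume that $\kappa=\aleph_0$, or that $\kappa$ is uncountable and $\cf[\kappa]^{\omega}>\kappa$. Let $U$ be a $(D',D)$-bimodule with dual $P=U^*$, and suppose that
\begin{enumerate}
\item $\dim U\leq\kappa$, $\dim P\leq\kappa$ and $|D|>\kappa$;
\item there is a point-finite family $(h_\alpha)_{\alpha<\kappa}$ in $P$ such that each $h_\alpha$ generates a sub-bimodule of infinite dimension.
\end{enumerate}
Then $A(P)$ contains no infinite family of pairwise orthogonal full idempotents.
\end{theorem}

\begin{proof}
Suppose $(\delta_n)_{n<\omega}$ is such a family. For each $n$ write
\begin{equation}\label{eq-full}
1=\sum_{l}\gamma_{nl}\,\delta_n\,\beta_{nl},
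\end{equation}
a finite sum in $A(P)$. Express each of the countably many operators $\delta_n$, $\beta_{nl}$, $\gamma_{nl}$ as a finite sum of operators $g\mapsto dgd'$. For each such operator $\lambda$, let $\ell(\lambda)$ be the number of terms used.

Fix a basis $(b_j)$ of $P$. Only countably many elements $d\in D$ occur in the chosen expressions. Let $C$ be the division subring of $D'$ generated by the coordinates of all $db_j$ for these $d$. Then $|C|\leq\kappa$, so we have the rank function $\rho$. By~\eqref{eq-rank}, each of our operators satisfies
\begin{equation}\label{eq-bounded}
\rho(\lambda g)\leq\ell(\lambda)\rho(g)\qquad\text{for all } g\in P.
\end{equation}

Fix also a basis of $U$. For a basis vector $u$ put
\[
c_n(u)=\{\alpha<\kappa : (\delta_n\beta_{nl}(dh_\alpha))(u)\neq0\text{ for some $l$ and some $d\in D$}\}.
\]
This set is finite. Indeed $(d_1dh_\alpha d_1')(u)=d_1d\,h_\alpha(d_1'u)$, only finitely many $d_1'$ are needed to write the operators $\delta_n\beta_{nl}$, and the family $(h_\alpha)$ is point-finite. Let $(\alpha_n)$ be the sequence given by Lemma~\ref{lemma-escape}.

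By Lemma~\ref{lemma-unbounded}, $\rho$ is unbounded on $Dh_{\alpha_n}$. By~\eqref{eq-full} and~\eqref{eq-bounded}, it is then unbounded on $\delta_n\beta_{nl}(Dh_{\alpha_n})$ for some $l$. So we may choose $g_n$ in this set with
\[
\rho(g_n)>n\,\ell(\delta_n).
\]
For each basis vector $u$ we have $\alpha_n\notin c_n(u)$, and hence $g_n(u)=0$, for all large $n$. Thus $(g_n)$ is point-finite, and $g=\sum_ng_n$ is an element of $P$.

The elements of $A(P)$ commute with point-finite sums. As $g_n\in\delta_nP$ and the idempotents are orthogonal, we get $\delta_ng=g_n$. Now~\eqref{eq-bounded} gives
\[
n\,\ell(\delta_n)<\rho(\delta_ng)\leq\ell(\delta_n)\rho(g)
\]
for every $n$. This is impossible, since $\rho(g)$ is finite.
\end{proof}

\section{Applications to locally finite and algebraic division rings}\label{sec-applications}

We can now prove the theorems from the introduction. In Theorem~\ref{them-1} there is no ground field, so we first have to compare the centers of the two division rings.

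\begin{lemma}\label{lemma-centers}
Let $V$ be an $(E,D)$-bimodule such that $V$ and $V^*$ are simple. If $D$ and $E$ are locally finite over their centers, then $V$ is algebraic.
\end{lemma}

\begin{proof}
Put $F=Z(D)$. By transitivity of integral dependence, it is enough to show that each $z\in Z(E)$ is algebraic over $F$ as an operator on $V$.

Suppose it is not. The bimodule endomorphisms of $V$ form a division $F$-algebra, which then contains the rational function field $F(z)$. The ring $K=F(z)\otimes_FD$ is a division ring, being a directed union of domains of finite dimension over $F(z)$. Moreover $V$ is an $(E,K)$-bimodule. So $W=\Hom_K(V,K)$ is a nonzero $(D,E)$-bimodule.

The $F(z)$-space $\Hom_F(F(z),F)$ has larger $F$-dimension than $F(z)$. So it contains two elements $\varphi_1,\varphi_2$ which are independent over $F(z)$. Consider the map of bimodules
\[
W\oplus W\longrightarrow V^*,\qquad (g_1,g_2)\mapsto(\varphi_1\otimes1)g_1+(\varphi_2\otimes1)g_2.
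\]
Suppose $(g_1,g_2)$ is in its kernel and let $v\in V$. Write $g_i(v)=\sum_ja_{ij}\otimes d_j$ with the $d_j$ independent over $F$. Evaluating at $va$ for $a\in F(z)$ gives $\varphi_1(a_{1j}a)+\varphi_2(a_{2j}a)=0$ for all $a$ and $j$. Hence all $a_{ij}$ vanish. So the map is injective, contrary to the simplicity of $V^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-1}]
Suppose $R$ is not quasi-Frobenius. Take $\kappa$, $V_i$, $U$, $P$ and $(h_\alpha)$ from Propositions~\ref{prop-bimodules} and~\ref{prop-U}. By Lemma~\ref{lemma-centers}, each $V_i$ is algebraic. Since $\dim V_1\leq\kappa=\dim V_0$, Theorem~\ref{them-diagonal} shows that either $\kappa=\aleph_0$ or $\cf[\kappa]^{\omega}>\kappa$. We will contradict Theorem~\ref{them-idempotents}.

\emph{Step 1: reduction to a local ring of central operators.} Let $\Gamma$ be the commutative ring of endomorphisms of $U$ generated by $Z(D)$ and $Z(D')$. By transposition it is also a central subring of $A(P)$.

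The centers of all $r+1$ coefficient rings in $U=V_{r-1}\otimes\dots\otimes V_0$ act on $U$ by commuting endomorphisms. Since each $V_i$ is algebraic, each of these centers is integral over the next one to its right. So $\Gamma$ is integral over the field $Z(D)$. As $U$ is Noetherian, $\Gamma$ has no infinite family of nonzero orthogonal idempotents. Therefore $\Gamma$ is a finite product of local rings with nil maximal ideals.

Let $\epsilon_1,\dots,\epsilon_s$ be the corresponding idempotents. For each $\alpha$, some $\epsilon_ih_\alpha$ generates a sub-bimodule of infinite dimension. One index $i$ works for $\kappa$ many $\alpha$. Replace $U$, $P$ and the family by $\epsilon_iU$, $\epsilon_iP$ and these $\epsilon_ih_\alpha$. The conclusions of Proposition~\ref{prop-U} still hold. In particular $\dim U$ is still $\kappa$, because $U$ carries a point-finite family of $\kappa$ nonzero functionals.

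Now $\Gamma$ is local, with nil maximal ideal $\m$ and residue field $Z$. As $U$ is Noetherian, $\m U=z_1U+\dots+z_tU$ for finitely many $z_i\in\m$. Then $\m^jU=(z_1,\dots,z_t)^jU$ for all $j$. So $\m$ is nilpotent.

\emph{Step 2: a simple quotient of $A(P)$.} Put
\[
B=D\otimes_{Z(D)}Z\otimes_{Z(D')}D'^{\op}.
\]
This is the tensor product over $Z$ of two simple algebras with center $Z$, each locally finite over $Z$. So $B$ is simple and locally finite over $Z$. The ring $A(P)/\m A(P)$ is a nonzero quotient of $B$, and hence is isomorphic to $B$.

We claim that $B$ is not Artinian. Suppose it is. The quotient $U/\m U$ is a nonzero right $B$-module, so $B_B$ embeds in a finite direct sum of copies of it. Thus $B$ has right dimension at most $\kappa$ over $D$. Its left dimension over $D$ is the same, as both equal the dimension of $Z\otimes_{Z(D')}D'^{\op}$ over $Z(D)$. Since $P$ is Noetherian, each $\m^jP/\m^{j+1}P$ is a finitely generated left $B$-module. It follows that $P$ has left dimension at most $\kappa$ over $D$. But $P=U^*$ with $\dim U=\kappa$, so this contradicts the Erd\H{o}s--Kaplansky theorem.

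\emph{Step 3: the idempotents.} Suppose $B$ had no infinite family of nonzero orthogonal idempotents. Then $1$ would be a finite sum of orthogonal primitive idempotents $e$. Each $eBe$ is an algebraic algebra without nontrivial idempotents, and so is local. Thus $B$ would be semiperfect and simple, hence Artinian. By Step~2, then, $B$ has an infinite sequence of nonzero orthogonal idempotents.

This sequence lifts along the nilpotent ideal $\m A(P)$ to orthogonal idempotents $\delta_n\in A(P)$. Since $B$ is simple, each $\delta_n$ generates $A(P)$ as an ideal modulo a nilpotent ideal. So each $\delta_n$ is full. This contradicts Theorem~\ref{them-idempotents}.

For the last statement of the theorem, note that the residue division rings of a locally finite $k$-algebra are locally finite over $k$, and hence over their centers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-2}]
Suppose $R$ is not quasi-Frobenius, and take $\kappa$, $V_i$, $U$ and $P$ as before. In case (1) the bimodule $V_0$ is algebraic, since $k$ acts centrally on it. So Theorem~\ref{them-diagonal} gives $\kappa=\aleph_0$ or $\cf[\kappa]^{\omega}>\kappa$. In case (2) we have $\kappa=\aleph_0$. So Theorem~\ref{them-idempotents} applies in both cases.

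As $D$ and $D'$ have center $k$, the ring $D\otimes_kD'^{\op}$ is simple. Hence it is isomorphic to $A(P)$, and all of its nonzero idempotents are full. It contains $N=L\otimes_kD'^{\op}$. This ring is a directed union of simple Artinian rings, so it is simple and von Neumann regular.

An embedding $L\subseteq D'$ makes $D'$ an $N$-module of dimension one over $D'$. If $N$ were Artinian, it would embed in a finite direct sum of copies of this module. That is impossible, since $N$ has infinite dimension $[L:k]$ over $D'$. A von Neumann regular ring which is not Artinian has an infinite family of nonzero orthogonal idempotents. This contradicts Theorem~\ref{them-idempotents}.

Finally, let $R$ be local, with residue division ring $D$ algebraic over its center $k$. If $\dim_kD$ is finite, Theorem~\ref{them-1} applies. Otherwise any maximal subfield $L$ of $D$ has infinite degree over $k$, and case (1) applies.
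\end{proof}

\begin{remark}
The rings in Theorems~\ref{them-1} and~\ref{them-2} are therefore Ding-Chen rings of dimension zero. So the results of~\cite{gillespie} apply to them on both sides, although neither coherence nor any injectivity condition on the left was assumed.
\end{remark}

\end{document}
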